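\documentclass[preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{exam}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\begin{frontmatter}
\title{Pre-Expansivity in Abelian Cellular Automata: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cellular automaton (CA) is pre-expansive if there is a finite window in which every finite perturbation eventually becomes visible. Gajardo, Nesme and Theyssier proved that this is impossible for Abelian CA in dimension $d\geq2$, by means of a substitutive description of their space-time diagrams.

We give a proof that needs only the Cayley--Hamilton theorem, the Frobenius endomorphism and a count of linear equations. It consists in replacing the window by a periodic set of cells, and it yields a stronger conclusion: some non-zero finite configuration has an orbit that stays null on this whole infinite set. We also give a short proof of their classification of expansive-like properties in dimension~1, including the existence of a reversible pre-expansive CA.
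\end{abstract}
\end{frontmatter}

\section{Introduction}

Positive expansivity asks that the whole state of a cellular automaton be recoverable by watching finitely many cells forever. It is a very restrictive property: it excludes reversibility \cite{covenkeane}, and no CA on $\Z^d$ with $d\geq 2$ has it \cite{shereshevsky}. Gajardo, Nesme and Theyssier \cite{GNT} introduced the weaker notion of \emph{pre-expansivity}, where the observer only has to tell apart configurations that differ in finitely many cells. They examined what becomes of the two obstructions and showed that:
\begin{enumerate}
\item the obstruction of dimension remains for Abelian CA, none of which is pre-expansive when $d\geq2$ \cite[Theorem 7.1]{GNT};
\item the obstruction of reversibility disappears, as part of a classification of expansive-like properties in dimension 1 \cite[Theorem 5.1]{GNT}.
\end{enumerate}

The purpose of this paper is to give a short proof of the first result in its full generality (Theorem~\ref{thm:main}). The only earlier proof we know is that of \cite{GNT}, which builds on the work of G\"utschow, Nesme and Werner \cite{fractal}. It decomposes the alphabet into $p$-groups, establishes additive identities at all scales in characteristic $p^l$, converts them into a substitution generating the space-time dependencies, and deduces that the trace of a configuration of size $N$ is determined by its first $O(N)$ terms \cite[Lemmas 3.2, 3.5, 3.7 and 3.8]{GNT}. A counting argument then concludes.

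We keep the two ends of this chain, namely the identity obtained from Cayley--Hamilton and Frobenius as in \cite{fractal,GNT}, and the final comparison of a volume with a duration. The identity is needed at a single scale $q$ and in prime characteristic only. Everything in between is replaced by one observation. The identity expresses the state of a cell in terms of earlier states of its translates by $q\Z^d$. It therefore gives no induction on a finite window $W$, but it gives an immediate one on the larger set $W+q\Z^d$. Keeping this set null forever costs $O(q)$ linear equations, while a cube of side $q$ offers $q^d$ cells to satisfy them.

We also reprove the second result (Theorem~\ref{thm:1D}), essentially with the examples of \cite{GNT}. There, the analysis of the space-time diagram of the main example is replaced by a conserved quadratic form. The other results of \cite{GNT}, such as those on directional dynamics or on the free group, are not revisited, and no lemma of that paper is assumed.

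Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:abelian} contains the one lemma we need on Abelian CA, and Section~\ref{sec:2D} derives the main theorem from it. Section~\ref{sec:1D}, which plays no role in that proof, deals with dimension~1.

\section{Formal Setting and Definitions}
\label{sec:def}

Let $Q$ be a finite alphabet with at least two elements. A \emph{configuration} is an element $c=(c_z)_{z\in\Z^d}$ of $Q^{\Z^d}$, and a CA is a continuous self-map $F$ of $Q^{\Z^d}$ commuting with translations. We say that a set $W\subseteq\Z^d$ \emph{separates} $c$ and $c'$ if $F^t(c)|_W\neq F^t(c')|_W$ for some $t\geq0$.

\begin{defi}
A CA is \emph{positively expansive} if some finite set $W$ separates all pairs of distinct configurations. It is \emph{pre-expansive} (resp.\ \emph{$1$-expansive}) if some finite set $W$ separates all pairs of distinct configurations that differ in finitely many cells (resp.\ in exactly one cell).
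\end{defi}

These are the notions of \cite{GNT}, since being close for the Cantor distance means agreeing on a large ball. Each of the three properties implies the next.

When $(Q,+)$ is an Abelian group, $F$ is called \emph{Abelian} if
\[F(c)_z=\sum_{v\in V}h_v(c_{z+v})\]
for a finite set $V\subset\Z^d$ and endomorphisms $h_v$ of $Q$, which need not commute. The \emph{support} of a configuration is the set of its non-zero cells. A configuration is \emph{finite} if its support is finite, and is a \emph{spot} if its support is a single cell.

\begin{defi}
A configuration $c$ \emph{avoids} a set $P\subseteq\Z^d$ under an Abelian CA $F$ if $F^t(c)_z=0$ for all $t\geq0$ and all $z\in P$.
\end{defi}

By additivity, $W$ fails to separate $c$ and $c'$ exactly when $c-c'$ avoids $W$. Hence an Abelian CA is pre-expansive if and only if some finite set is avoided by no non-zero finite configuration. The same criterion holds for $1$-expansivity with spots, and for positive expansivity with arbitrary non-zero configurations.

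\section{Abelian CA: Matrices and Periodic Sets}
\label{sec:abelian}

In this section $Q=\F_p^n$, with $p$ prime and $n\geq1$. We use the standard matrix representation of Abelian CA (see \cite{kari00}). Let $R=\F_p[x_1^{\pm1},\ldots,x_d^{\pm1}]$ and write $x^z=x_1^{z_1}\cdots x_d^{z_d}$. A finite configuration $c$ is identified with the vector $\sum_z c_zx^z\in R^n$. Multiplication by $x^z$ is then the translation by $z$, and $F$ acts as the $n\times n$ matrix $A=\sum_{v\in V}h_vx^{-v}$ with entries in $R$.

The following lemma says that a periodic set only has to be watched for a time linear in its period. Cayley--Hamilton plays the same part in it as in Kalman's observability criterion \cite{kalman}.

\begin{lemm}
\label{lem:periodic}
Let $F$ be an Abelian CA over $\F_p^n$, let $q$ be a power of $p$, and let $P\subseteq\Z^d$ satisfy $P+q\Z^d=P$. If $c$ is finite and $F^t(c)$ is null on $P$ for $0\leq t<nq$, then $c$ avoids $P$.
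\end{lemm}
\begin{proof}
By the Cayley--Hamilton theorem, $A^n=\sum_{j=0}^{n-1}a_jA^j$ for some $a_j\in R$. The ring $R[A]$ is commutative of characteristic $p$, so raising to the power $q$ is additive in it and $A^{nq}=\sum_{j=0}^{n-1}a_j^qA^{jq}$. Thus, for every $t\geq nq$,
\[F^t(c)=\sum_{j=0}^{n-1}a_j^q\,F^{t-(n-j)q}(c).\]
By the same additivity, $a_j^q$ is a linear combination of monomials $x^{qz}$, that is, of translations preserving $P$. So $F^t(c)$ is null on $P$ as soon as all earlier iterates are, and we conclude by induction on $t$.
\end{proof}

\section{Cellular Automata on $\Z^d$, with $d\geq2$}
\label{sec:2D}

It remains to compare the number of conditions in Lemma~\ref{lem:periodic} with the number of available unknowns.

\begin{theo}
\label{thm:main}
Let $d\geq2$ and let $F$ be an Abelian CA on $\Z^d$ over any non-trivial finite Abelian group $Q$. Every finite set $W\subset\Z^d$ is avoided by some non-zero finite configuration. Consequently, $F$ is not pre-expansive.
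\end{theo}
\begin{proof}
Let $p$ be a prime dividing $|Q|$. The subgroup $\{a\in Q: pa=0\}$ is non-trivial and is mapped into itself by every $h_v$. It is enough to find a configuration with values in this subgroup, so we may assume that $Q=\F_p^n$ with $n\geq1$.

Take an integer $r\geq 0$ with $V\subseteq[-r,r]^d$ and put $K=(2rn+1)^d$. Since $d\geq2$, there is a power $q$ of $p$ such that
\begin{equation}
\label{eq:q}
q^{d-1}>nK|W|.
\end{equation}
Let $P=W+q\Z^d$. The configurations supported in $[0,q)^d$ form an $\F_p$-vector space of dimension $nq^d$. For such a configuration $c$ and for $t<nq$, the support of $F^t(c)$ lies in the cube $C=[-rnq,(rn+1)q)^d$. This cube contains exactly $K$ cells of each coset of $q\Z^d$, so $|C\cap P|\leq K|W|$. The conditions
\[F^t(c)_z=0\qquad(0\leq t<nq,\ z\in C\cap P)\]
therefore amount to at most $n\cdot nq\cdot K|W|$ homogeneous linear equations over $\F_p$. By \eqref{eq:q} this is less than $nq^d$, so they have a solution $c\neq0$. Then $F^t(c)$ is null on all of $P$ for $t<nq$, and Lemma~\ref{lem:periodic} shows that $c$ avoids $P$, which contains $W$.
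\end{proof}

\begin{rem}
The proof gives more than the statement. For fixed $F$ and non-empty $W$, the least $q$ satisfying \eqref{eq:q} is $O(|W|^{1/(d-1)})$. The configuration $c$ fits in a cube of side $q$, and it avoids the infinite set $W+q\Z^d$.
\end{rem}

\section{1-dimensional Cellular Automata}
\label{sec:1D}

When $d=1$, inequality \eqref{eq:q} cannot hold for a non-empty window, and pre-expansive Abelian CA do exist. The goal of this section is the classification of \cite[Theorem 5.1]{GNT}.

\begin{theo}
\label{thm:1D}
Among one-dimensional CA, the three classes marked $\emptyset$ in the following table are empty, and each of the other six contains the CA indicated.
\begin{center}
\small
\begin{tabular}{r|c|c|c}
 & & surjective, & not\\
 & bijective & not bijective & surjective\\
\hline
$1$-expansive, not pre-expansive & $\Upsilon$ & $\Upsilon\times\Xi$ & $\Omega$\\
pre-expansive, not positively expansive & $\Psi$ & $\Psi\times\Xi$ & $\emptyset$\\
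positively expansive & $\emptyset$ & $\Xi$ & $\emptyset$
\end{tabular}
\end{center}
\end{theo}

In the definitions below, $f=x+x^{-1}$ acts on arbitrary configurations by $(fu)_z=u_{z-1}+u_{z+1}$.

\begin{exam}[$\Psi$, $\Upsilon$, $\Xi$, $\Omega$]
The rule $(u,v)\mapsto(v,u+fv)$ defines $\Psi$ over $\F_3^2$ and $\Upsilon$ over $\F_2^2$. Both are bijective, with inverse $(u,v)\mapsto(v-fu,u)$. We also set $\Xi(u)=fu$ over $\F_2$ and $\Omega(u,v)=(fu+v,0)$ over $\F_2^2$.
\end{exam}

The CA $\Psi$ and $\Upsilon$ and the use of products come from \cite{GNT}, and $\Omega$ is a simplified variant of the construction in \cite[Proposition 4.5]{GNT}. We follow the rightmost non-zero cell of an orbit through the degree of Laurent polynomials, as is done in \cite{DFM} for positive expansivity. By convention $\deg0=-\infty$. The orbit of a finite configuration under $\Psi$ or $\Upsilon$ has the form $(u_t,u_{t+1})_{t\geq0}$, where the $u_t$ are Laurent polynomials and
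\[u_{t+2}=fu_{t+1}+u_t.\]

\begin{lemm}
\label{lem:degree}
If $(u_0,u_1)\neq(0,0)$ and the degrees of the $u_t$ are bounded above, then $\deg u_{t+1}<\deg u_t$ for all $t$.
\end{lemm}
\begin{proof}
Suppose that $\deg u_{t+1}\geq\deg u_t$. By bijectivity $(u_t,u_{t+1})\neq(0,0)$, so $u_{t+1}\neq0$ and the recurrence gives $\deg u_{t+2}=\deg u_{t+1}+1$. The supposition then holds at time $t+1$ as well, and by induction the degrees tend to $+\infty$.
\end{proof}

The alternative left open by this lemma is an orbit that escapes to the left. For $\Psi$ it is ruled out by an analogue of Cassini's identity for Fibonacci numbers.

\begin{prop}
\label{prop:psi}
$\Psi$ is pre-expansive.
\end{prop}
\begin{proof}
Suppose that a non-zero finite configuration $c$ avoids $\{0,1\}$. The reflection $z\mapsto1-z$ commutes with $\Psi$, so we may assume that $c$ has a non-zero cell at a negative position. We first cut $c$ in two, as in \cite[Lemma 5.4]{GNT}. Write $e^-$ for the configuration equal to $e$ on $z\leq0$ and null elsewhere. If $e$ is null on $\{0,1\}$, then $e^-$ agrees with $e$ on $z\leq1$ and is null on $z\geq0$. As $\Psi$ has radius 1, it follows that $\Psi(e^-)=\Psi(e)^-$. Hence the orbit $(u_t,u_{t+1})_{t\geq 0}$ of $c^-\neq0$ is supported in $z\leq0$, and by Lemma~\ref{lem:degree} the degrees of the $u_t$ decrease strictly.

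Now let $I(u,v)=v^2-fuv-u^2$. Then $I(v,u+fv)=-I(u,v)$, so
\[\deg I(u_0,u_1)=\deg I(u_t,u_{t+1})\leq2\deg u_t\longrightarrow-\infty.\]
Thus $I(u_0,u_1)=0$. Divide $u_0$ and $u_1$ by the largest power of $x-1$ dividing both, and evaluate at $x=1$. Since $I$ is homogeneous, we obtain $(a,b)\neq(0,0)$ in $\F_3^2$ with
\[0=b^2-2ab-a^2=(b-a)^2+a^2.\]
This is impossible, because the only squares in $\F_3$ are $0$ and $1$.
\end{proof}

\begin{prop}
\label{prop:upsilon}
$\Upsilon$ is $1$-expansive but not pre-expansive.
\end{prop}
\begin{proof}
Suppose that a spot $(u_0,u_1)$ avoids $\{0\}$. By symmetry we may assume that it lies at a negative position. As the radius is 1, its orbit stays in $z<0$, so the degrees of the $u_t$ decrease strictly by Lemma~\ref{lem:degree}. But a spot satisfies either $\deg u_1\geq\deg u_0$, or $u_1=0$ and then $\deg u_2\geq\deg u_1$. Hence no spot avoids $\{0\}$.

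On the other hand, $\Upsilon(1,x)=(x,x^2)=x\cdot(1,x)$. So $x^m\cdot(1,x)$ avoids any given finite set once $m$ is large enough.
\end{proof}

To finish we use two classical facts. A CA on $\Z$ that never gives the same image to two distinct configurations differing in finitely many cells is surjective \cite{myhill}. A compact metric space carrying a positively expansive homeomorphism is finite \cite{covenkeane}.

\begin{proof}[Proof of Theorem~\ref{thm:1D}]
If two distinct configurations differ in finitely many cells and have the same image, we can translate them so that they agree on any given finite set, which then does not separate them. By the first fact, pre-expansive CA are therefore surjective. By the second, bijective CA are not positively expansive. This accounts for the three empty classes. For the others:
\begin{itemize}
\item $\Psi$ and $\Upsilon$ are bijective, and Propositions~\ref{prop:psi} and~\ref{prop:upsilon} apply.
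\item A configuration avoiding two adjacent cells under $\Xi$ also avoids the next cell on each side, so it is null. Thus $\Xi$ is positively expansive, hence surjective and not bijective.
\item $\Omega$ is not surjective, hence not pre-expansive. It sends a spot $(ax^z,bx^z)$ to $((af+b)x^z,0)\neq(0,0)$, and it acts as $\Xi$ on configurations $(u,0)$. So no spot avoids $\{0,1\}$, and $\Omega$ is $1$-expansive.
\item A product of two CA has one of the five properties in the table if and only if both factors have it. For the three expansivity properties, take the union of the two windows in one direction, and pairs that agree on one component in the other. This places $\Psi\times\Xi$ and $\Upsilon\times\Xi$.\qedhere
\end{itemize}
\end{proof}

\section{Open Problems}

Two questions arising from \cite{GNT} are not answered by our method.
\begin{itemize}
\item Can a non-Abelian CA on $\Z^d$, $d\geq2$, be pre-expansive? Lemma~\ref{lem:periodic} depends on a linear recurrence in time, which a general CA does not satisfy.
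\item Can an Abelian CA on $\Z^2$ be $k$-expansive for every $k$, that is, separate all pairs with exactly $k$ differences by a window depending on $k$? Our bound $q^d$ on the number of non-zero cells grows with the window, so Theorem~\ref{thm:main} does not decide this.
\end{itemize}

\end{document}
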